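\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}

\newcommand\ot{\otimes}
\DeclareMathOperator\Hom{Hom}
\newcommand\id{\mathrm{id}}
\newcommand\B{\mathcal B}
\newcommand\HB[1]{{}^{#1}\mathcal B}
\newcommand\co{\mathbin{\square_Q}}
\newcommand\sw[1]{{}_{(#1)}}
\newcommand\so[1]{^{(#1)}}
\newcommand\som[1]{^{(-#1)}}
\newcommand\ol{\overline}
\newcommand\inv{^{-1}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Lagrange's theorem for quasi-Hopf quotients by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M05}
\keywords{Quasi-Hopf algebra, Lagrange's theorem, Hopf module}
\begin{abstract}
Schauenburg showed that a quotient quasibialgebra $Q$ of a
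finite-dimensional quasi-Hopf algebra $H$ inherits the antipode, and that
$\dim Q$ divides $\dim H$. We prove both statements by counting dimensions,
without the Drinfeld double and without any freeness theorem.
\end{abstract}
\maketitle

\section{Introduction}

The freeness theorem of Nichols and Zoeller \cite{NZ} implies an analog of
Lagrange's theorem for Hopf subalgebras of a finite-dimensional Hopf algebra
and, by duality, for its quotients. The class of Drinfeld's quasi-Hopf
algebras \cite{Dri} is not closed under duality, so for them subalgebras and
quotients pose separate problems. Schauenburg solved both. He extended the
freeness theorem to quasi-Hopf subalgebras in \cite{SchF}. In \cite{SchQ} he
proved that a quotient quasibialgebra $Q$ of a finite-dimensional quasi-Hopf
algebra $H$ is a quotient quasi-Hopf algebra, and that $\dim Q$ divides
$\dim H$. More generally, $\dim Q$ divides the dimension of every
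finite-dimensional Hopf module in ${}^Q_H\mathcal M_H$.

The proof of divisibility in \cite{SchQ} builds a quasi-Hopf subalgebra of
dimension $\dim Q\dim H$ in the Drinfeld double of $H$, and applies \cite{SchF}
to it. Etingof and Ostrik \cite[Thm.~3.47, Cor.~3.48]{EO} gave a proof for
finite tensor categories with the same two stages. They use duality for exact
module categories to pass to the Drinfeld center, and then apply a categorical
freeness theorem.

We give a proof that needs neither stage. Consider a numerical invariant $f$
of Hopf modules that is subadditive on short exact sequences and is multiplied
by $\dim P$ upon tensoring with a bimodule $P$. The Hopf modules maximizing
$f(M)/\dim M$ form a class closed under subobjects, quotients, and tensoring
with bimodules. These operations lead from any nonzero Hopf module to $Q$, and
from $Q$ to every Hopf module. So the ratio is constant. This is the content
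of Section~\ref{sec:max}. In Section~\ref{sec:lagrange} we take for $f(M)$ the
dimension of the cotensor product $H\co M$, which is a multiple of $\dim H$,
and read off the theorem. The antipode of $Q$ is obtained beforehand, in
Section~\ref{sec:ant}, by computing the dimension of one space of
homomorphisms in two ways.

The base field is arbitrary. Integrals, the Frobenius property and the
Krull--Schmidt theorem play no part. From the theory of quasi-Hopf algebras we
quote only that finite-dimensional modules form a monoidal category with duals
\cite{Dri}, and that the antipode is bijective in finite dimension \cite{BC},
which in Drinfeld's definition is an axiom.

Several ingredients come from earlier work. Hopf modules over quasi-Hopf
algebras are due to Hausser and Nill \cite{HN}, and we treat them as comodules
in the category of bimodules, following \cite{SchF,SchQ}. The formula for
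$\dim(H\co M)$, and the deduction of divisibility from it, are in
\cite[Sec.~4]{SchQ}. There the formula is a consequence of the freeness of the
double over the subalgebra mentioned above; our contribution is its direct
proof. Maximizing a ratio is the classical way of showing that a
Perron--Frobenius eigenvector is unique. The closest use of this device for
Hopf modules that we know is in Skryabin's proof of projectivity over
$H$-simple comodule algebras \cite{Skr}, which combines simplicity with the
choice of a maximal ideal where a normalized rank is largest. His theorem has
been extended to finite tensor categories in \cite{CSZ}. For other arguments
in which Frobenius--Perron dimensions force inequalities to be equalities, see
\cite[Sec.~2]{EO} and \cite[Lem.~3.11]{CH}. The existence of antipodes on
finite quotients of ordinary Hopf algebras goes back to Nichols \cite{Nic},
and a categorical version is \cite[Thm.~A.1]{CEOT}.

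That $\dim H$ divides $\dim(H\co M)$ is a consequence of the structure theorem
for Hopf modules in \cite{HN}. In an appendix we derive the required dimension
formula from the same maximum principle, so that the structure theorem need
not be quoted either.

\section{Antipodes for quotients}\label{sec:ant}

We work over a field $k$. Let $(H,\Delta,\eps,\phi)$ be a quasibialgebra
\cite{Dri}. With summation understood, we write $\Delta(h)=h\sw1\ot h\sw2$,
$\phi=\phi\so1\ot\phi\so2\ot\phi\so3$ and
$\phi\inv=\phi\som1\ot\phi\som2\ot\phi\som3$. Our convention is
$$(H\ot\Delta)\Delta(h)=\phi\cdot(\Delta\ot H)\Delta(h)\cdot\phi\inv .$$
Left $H$-modules form a monoidal category under $\ot=\ot_k$, with $H$ acting
through $\Delta$ and with associativity constraint given by the action of
$\phi$. We call $H$ a quasi-Hopf algebra if it is equipped with an algebra
anti-endomorphism $S$ and elements $\alpha,\beta$ such that, for all $h\in H$,
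\begin{align}
S(h\sw1)\alpha h\sw2&=\eps(h)\alpha,&
h\sw1\beta S(h\sw2)&=\eps(h)\beta,\label{ant1}\\
\phi\so1\beta S(\phi\so2)\alpha\phi\so3&=1,&
S(\phi\som1)\alpha\phi\som2\beta S(\phi\som3)&=1.\label{ant2}
\end{align}

These axioms provide every finite-dimensional module $V$ with a dual object.
It is the dual space $V^*$ with action $(h\xi)(v)=\xi(S(h)v)$, evaluation
$\xi\ot v\mapsto\xi(\alpha v)$, and coevaluation
$1\mapsto\sum\beta v_i\ot v^i$ for dual bases $v_i,v^i$. As for dual objects
in any monoidal category \cite[Prop.~2.10.8]{EGNO}, we have
\begin{align}
\Hom_H(V^*\ot X,Y)&\cong\Hom_H(X,V\ot Y),\label{adj1}\\
\Hom_H(X\ot V,Y)&\cong\Hom_H(X,Y\ot V^*).\label{adj2}
\end{align}

A quotient quasibialgebra is a quotient $Q=H/I$ by an ideal with $\eps(I)=0$
and $\Delta(I)\subset I\ot H+H\ot I$. We denote the projection by $\nu$. If
$S(I)\subset I$, then $S,\alpha,\beta$ descend to $Q$, and $Q$ is a quotient
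quasi-Hopf algebra. In the next theorem, which is \cite[Thm.~2.1]{SchQ}, $H$
may have infinite dimension.

\begin{Thm}\label{thm:ant}
Every finite-dimensional quotient quasibialgebra $Q=H/I$ of a quasi-Hopf
algebra $H$ is a quotient quasi-Hopf algebra.
\end{Thm}
\begin{proof}
Let $W=\Hom_k(Q,k)$ with the action $(hw)(q)=w(q\nu(h))$, and let
$X=Q^*\ot Q$. The ordinary hom-tensor adjunction and \eqref{adj1} give
$$\Hom_k(X/IX,k)\cong\Hom_H(X,W)\cong\Hom_H(Q,Q\ot W)\cong Q\ot W.$$
The last step holds because $I$ annihilates $Q$ and $W$, hence also $Q\ot W$.
Thus $\dim X/IX=(\dim Q)^2=\dim X$, that is, $IX=0$. Since
$Q^*\ot\eps\colon X\to Q^*$ is a surjective module map, $I$ annihilates $Q^*$.
This says that $S(I)$ annihilates $Q$, so $S(I)\subset I$.
\end{proof}

If $S$ is bijective, comparing codimensions gives $S(I)=I$.

\section{The maximum principle}\label{sec:max}

From now on $H$ is a finite-dimensional quasi-Hopf algebra and $Q$ is a
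quotient quasibialgebra, possibly $H$ itself. The antipode of a
finite-dimensional quasi-Hopf algebra is bijective \cite{BC}.

Let $\B$ be the monoidal category of finite-dimensional $H$-bimodules. Its
tensor product is $\ot_k$ with both actions given by $\Delta$, its unit is $k$,
and its associativity constraint is $t\mapsto\phi t\phi\inv$. We suppress the
constraint when composing morphisms of $\B$, as the coherence theorem permits.

For $P\in\B$, let $P^\vee$ be the dual space with the bimodule structure
$(g\xi h)(p)=\xi(S\inv(g)pS(h))$. By \eqref{ant1}, the evaluation
\begin{equation}\label{ev}
P\ot P^\vee\to k,\qquad p\ot\xi\mapsto\xi(S\inv(\alpha)p\beta)
\end{equation}
is a bimodule map. It is nonzero if $P\neq0$, since by \eqref{ant2} each of
$S\inv(\alpha)$ and $\beta$ generates $H$ as a two-sided ideal.

The quasibialgebra axioms make $(Q,\Delta,\eps)$ a coassociative coalgebra in
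$\B$. A \emph{Hopf module} will mean a left $Q$-comodule in $\B$, that is, an
object $M\in\B$ with a morphism $\lambda\colon M\to Q\ot M$ such that
$(Q\ot\lambda)\lambda=(\Delta\ot M)\lambda$ and $(\eps\ot M)\lambda=\id$ in
$\B$. These are the finite-dimensional objects of the category
${}^Q_H\mathcal M_H$ of \cite{SchQ}. They form an abelian category $\HB Q$,
whose kernels and cokernels are those of the underlying linear maps. Examples
are $Q$ with $\lambda=\Delta$, and $H$ with $\lambda=(\nu\ot H)\Delta$. For
$M\in\HB Q$ and $P\in\B$, the coaction $\lambda\ot P$ makes $M\ot P$ a Hopf
module. In such a product, the second factor is always regarded as a bimodule
only.

\begin{Lem}\label{lem:link}
Let $M\in\HB Q$.
\begin{enumerate}
\item $M$ embeds in the Hopf module $Q\ot M$.
\item If there is a nonzero bimodule map $e\colon M\to k$, then $Q$ is a
quotient Hopf module of $M$.
\end{enumerate}
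\end{Lem}
\begin{proof}
(1) The comodule axioms say that $\lambda$ is a morphism of Hopf modules with
the linear left inverse $\eps\ot M$.

(2) The morphism of Hopf modules $u=(Q\ot e)\lambda\colon M\to Q$ satisfies
$\eps u=e$. Its image $J$ is therefore a two-sided ideal of $Q$ with
$\Delta(J)\subset Q\ot J$, and contains an element $x$ with $\eps(x)=1$. By
Theorem~\ref{thm:ant} we may use \eqref{ant1} and \eqref{ant2} in $Q$. The
former gives $\alpha=S(x\sw1)\alpha x\sw2\in J$, and then the latter gives
$1\in J$.
\end{proof}

Call a real-valued function $f$ on the isomorphism classes of $\HB Q$
\emph{subadditive} if $f(0)=0$ and $f(M)\leq f(N)+f(M/N)$ for all Hopf modules
$N\subset M$.

\begin{Lem}\label{lem:max}
If $f$ is subadditive, then $f(M)/\dim M$ attains a maximum $c$ on the nonzero
Hopf modules. Call $M$ \emph{extremal} if $f(M)=c\dim M$. Then subobjects and
quotients of extremal Hopf modules are extremal.
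\end{Lem}
\begin{proof}
Let $F$ be the free bimodule on one generator. As a bimodule, any Hopf module
$M$ is a quotient of some $F^{\oplus n}$. So by Lemma~\ref{lem:link}(1), $M$ is
a subquotient of $(Q\ot F)^{\oplus n}$ in $\HB Q$. Hence each simple Hopf
module is one of the finitely many composition factors of $Q\ot F$.

Let $c$ be the largest value of the ratio on a simple Hopf module. Induction
on the length gives $f(M)\leq c\dim M$ for all $M$. If $M$ is extremal and
$N\subset M$, then
$$c\dim M=f(M)\leq f(N)+f(M/N)\leq c\dim N+c\dim(M/N)=c\dim M,$$
which forces $N$ and $M/N$ to be extremal.
\end{proof}

\begin{Prop}\label{prop:max}
Let $f$ be subadditive, and assume $f(M\ot P)=f(M)\dim P$ for all $M\in\HB Q$
and $P\in\B$. Then, for all $M\in\HB Q$,
$$f(M)=\frac{f(Q)}{\dim Q}\dim M.$$
\end{Prop}
\begin{proof}
By assumption, tensoring with a bimodule preserves extremality. Choose an
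extremal $N\neq0$. Then $N\ot N^\vee$ is extremal. It has $Q$ as a quotient by
\eqref{ev} and Lemma~\ref{lem:link}(2), so $Q$ is extremal. For any $M$ it
follows that $Q\ot M$ is extremal, and hence so is its subobject $M$.
\end{proof}

\section{Lagrange's theorem}\label{sec:lagrange}

If $H$ is an ordinary Hopf algebra, Proposition~\ref{prop:max} applies to
$f(M)=\dim\{m\in M\mid\lambda(m)=1\ot m\}$ and yields $\dim M=f(M)\dim Q$ at
once. In general we replace the coinvariants by the cotensor product with $H$,
as in \cite{SchQ}.

The map $\rho=(H\ot\nu)\Delta\colon H\to H\ot Q$ is a morphism in $\HB H$,
being a composite of two such. For $M\in\HB Q$ we thus have a morphism
$$d_M=\rho\ot M-H\ot\lambda\colon H\ot M\to H\ot Q\ot M$$
in $\HB H$, natural in $M$. Its kernel is the cotensor product
$H\co M\in\HB H$.

\begin{Thm}\label{thm:lagrange}
If $Q$ is a quotient quasibialgebra of a finite-dimensional quasi-Hopf algebra
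$H$, then $\dim Q$ divides $\dim M$ for every $M\in\HB Q$.
\end{Thm}
\begin{proof}
Put $f(M)=\dim(H\co M)$. For $N\subset M$, the map $H\co M\to H\co(M/N)$ has
kernel $(H\co M)\cap(H\ot N)=H\co N$, so $f$ is subadditive. From
$d_{M\ot P}=d_M\ot P$ we get $f(M\ot P)=f(M)\dim P$.

Next, $f(Q)=\dim H$. Indeed, $\rho$ is injective because
$(H\ot\eps)\rho=\id$, and $d_Q\rho=0$ by coassociativity in $\B$. Conversely,
applying $H\ot Q\ot\eps$ to an equation $d_Q(t)=0$ gives
$t=\rho((H\ot\eps)t)$. So $H\co Q=\rho(H)$.

Proposition~\ref{prop:max} now reads
$$\frac{\dim M}{\dim Q}=\frac{\dim(H\co M)}{\dim H}.$$
The right-hand side is an integer, because $\dim H$ divides the dimension of
every object of $\HB H$ (Proposition~\ref{prop:HN}).
\end{proof}

Taking $M=H$ and recalling Theorem~\ref{thm:ant}, we obtain the main result of
\cite{SchQ}.

\begin{Cor}
Every quotient quasibialgebra $Q$ of a finite-dimensional quasi-Hopf algebra
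$H$ is a quotient quasi-Hopf algebra, and $\dim Q$ divides $\dim H$.
\end{Cor}

\appendix
\section{A dimension formula of Hausser and Nill}

The following formula is contained in the left-handed version of the structure
theorem \cite[Thm.~3.8]{HN}. We deduce it from Lemmas~\ref{lem:link}
and~\ref{lem:max}, applied with $Q=H$. For $P\in\B$ let $\ol P=P/P\ker(\eps)$
be the largest quotient bimodule on which the right action is trivial, that
is, given by $\eps$.

\begin{Prop}\label{prop:HN}
Every $M\in\HB H$ satisfies $\dim M=\dim H\dim\ol M$.
\end{Prop}
\begin{proof}
The function $g(M)=\dim\ol M$ is subadditive, since $M\mapsto\ol M$ is right
exact. Choose an extremal $N\neq0$. As $g(H)=1$, the maximal ratio is
positive, so $\ol N\neq0$.

Put $V=(\ol N)^\vee$. The right action on $V$ is trivial, because
\eqref{ant1} and \eqref{ant2} imply $\eps S=\eps$. As a right module, $N\ot V$
is therefore a direct sum of $\dim V$ copies of $N$. Since $g$ depends only on
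the right action, $N\ot V$ is extremal. The composite
$N\ot V\to\ol N\ot V\to k$ of the projection with \eqref{ev} is a nonzero
bimodule map. So $H$ is extremal by Lemma~\ref{lem:link}(2), and the maximal
ratio is $1/\dim H$.

Now let $M$ be arbitrary. Right $H$-modules are left modules over
$H^{\mathrm{op}}$, which is a quasi-Hopf algebra with antipode $S\inv$
\cite{Dri}. By \eqref{adj2} for $H^{\mathrm{op}}$,
$$g(H\ot M)=\dim\Hom_{H^{\mathrm{op}}}(H\ot M,k)
=\dim\Hom_{H^{\mathrm{op}}}(H,M^*)=\dim M.$$
Thus $H\ot M$ is extremal, and hence so is its subobject $M$.
\end{proof}

\end{document}
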